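\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title{A convexity approach to Bartnik's conjecture in low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the version of Bartnik's splitting conjecture that Flores, Herrera and Solis obtained for Lorentzian length spaces of non-negative timelike curvature. The required timelike line comes from the maximum principle for convex functions of one variable, with no use of causal boundaries, angles or limit curve theorems. As a supplement, we show that the same convexity yields the product structure directly, so that the synthetic splitting theorem can be avoided as well.
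\end{abstract}

\section{Introduction}

The Lorentzian length spaces of Kunzinger and S\"amann \cite{KS} make it possible to ask rigidity questions from general relativity in terms of the time separation alone. A prominent question of this kind is the \emph{Bartnik Splitting Conjecture} (BSC) \cite{Bartnik}; see \cite{Minguzzi,Takahashi} for its present status.

\medskip
\noindent\textbf{Conjecture.} A timelike geodesically complete spacetime with a compact Cauchy surface and non-negative Ricci curvature in timelike directions is the Lorentzian product of a compact Riemannian manifold and a line.
\medskip

The difficulty is to find a timelike line, because long timelike segments may have a null limit. For smooth spacetimes with a sign on the timelike sectional curvature, Ehrlich and Galloway \cite{EhG} overcame it by triangle comparison. Their work also implies that the future causal boundary is then a single point, see \cite[Prop.~5.11]{GV} and \cite[Prop.~4]{GL}. Flores, Herrera and Solis gave the following synthetic counterpart, which is the result we prove here.

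\begin{theorem}[{\cite[Theorem 1.1]{FHS}}]\label{thm:main}
Suppose that the Lorentzian length space $(X,d,\ll,\leq,\tau)$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $X$ is connected, regularly localisable and globally hyperbolic, and has global non-negative timelike curvature;
\item $d$ is proper and $X$ has the timelike geodesic prolongation property;
\item $X$ is a topological product $\Sigma\times\R$, where $\Sigma$ is compact, $(p,s)\ll(p,t)$ for $s<t$, and the vertical curves $t\mapsto(p,t)$ are timelike complete.
\end{enumerate}
Then there are a proper, strictly intrinsic metric space $S$ of Alexandrov curvature $\geq0$ and a homeomorphism $f:S\times\R\to X$ that preserves $\tau$ and $\leq$.
\end{theorem}

The argument in \cite{FHS}, the only one we know of in this setting, has four stages. First, all vertical curves are shown to have the same past, by means of a limit ray, the comparison and continuity theorems for hyperbolic angles \cite{BS}, and the law of cosines. Second, the future causal boundary is shown to be a point. Third, an analysis of causal chains excludes null lines. Finally, another limit curve provides a line, to which the splitting theorem of Beran, Ohanyan, Rott and Solis \cite{BORS} is applied.

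We replace the first three stages by one observation. Let $q_n$ tend to future infinity, and let $M_n$ be the maximum of $\tau(\cdot,q_n)$ on $\Sigma\times\{0\}$. The function
\[
u=\limsup_{n\to\infty}\ \tau(\cdot,q_n)^2/M_n^2
\]
is convex along timelike segments, and it attains its maximum value $1$ on $\Sigma\times(0,\infty)$. It is therefore constant there, so $\tau(x,q_n)$ cannot stay bounded for any such point $x$. With this information a diagonal argument produces a line that is automatically timelike and complete.

Two ingredients are borrowed. The reading of curvature bounds as convexity conditions is found in \cite{AB,BKR}, and it was recently applied to almost-splitting in \cite{GGMOWZ}. Maximising the distance from a compact slice is the idea behind the $S$-rays used by Eschenburg and Galloway \cite{EsG}.

Section \ref{sec:prelim} fixes the conventions and derives the convexity from triangle comparison. Section \ref{sec:infinity} contains the maximum principle. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}, ending, like \cite{FHS}, with the splitting theorem of \cite{BORS}. Section \ref{sec:direct} is an optional supplement: it replaces that last citation by an elementary argument, and shows that hypothesis (ii) can be dropped.

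\section{Preliminaries}\label{sec:prelim}

\subsection{Lorentzian length spaces}

We follow the terminology of \cite{KS}, and assume throughout that $X$ satisfies (i) and (iii) of Theorem \ref{thm:main}. Recall that $x\ll y$ if and only if $\tau(x,y)>0$, and that $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ for $x\leq y\leq z$. In particular,
\begin{equation}\label{eq:mono}
\tau(y,q)\leq\tau(x,q)\quad\text{and}\quad\tau(q,x)\leq\tau(q,y)\qquad\text{for all } x\leq y \text{ and } q\in X.
\end{equation}
We use three basic properties of regularly localisable, globally hyperbolic Lorentzian length spaces \cite[Theorems 3.18, 3.26, 3.28 and 3.30]{KS}. The third is needed only in Section \ref{sec:direct}.
\begin{enumerate}[label=(P\arabic*)]
\item $\tau$ is finite and continuous. Hence $\ll$ is open and irreflexive.
\item Any two points $x\ll y$ are joined by a \emph{maximiser}, i.e.\ a timelike curve of $\tau$-length $\tau(x,y)$.
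\item The causal diamonds $J(x,y)$ are compact, and the chronological diamonds $I(x,y)$ form a subbasis of the topology.
\end{enumerate}

\begin{definition}
A \emph{segment} is a continuous map $\sigma$ from an interval to $X$ such that $\tau(\sigma(s),\sigma(t))=t-s$ for all $s\leq t$. A segment defined on all of $\R$ is a \emph{line}.
\end{definition}

Along a maximiser starting at $x$, the function $\tau(x,\cdot)$ is continuous and strictly increasing, and taking it as the parameter gives a segment. We write
\[
\ell(x,y):=\max\{\tau(x,y),\tau(y,x)\},\qquad h(p,t):=t,\qquad \Sigma_t:=\Sigma\times\{t\}.
\]

\begin{remark}
Completeness in (iii) has its usual two-sided meaning: vertical half-lines have infinite $\tau$-length.\footnote{Infinite length in only one direction would make the statement false. Take $X=(0,\infty)$ with $\tau(s,t)=\max\{t-s,0\}$ and $d(s,t)=|\log s-\log t|$, so that $\Sigma$ is a point.} Since $\tau$ dominates length, it implies
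\begin{equation}\label{eq:complete}
\lim_{t\to\infty}\tau((p,s),(p,t))=\lim_{t\to-\infty}\tau((p,t),(p,s))=\infty\qquad\text{for all }(p,s)\in X,
\end{equation}
and this is all that we use.
\end{remark}

For $r\geq0$, let $\phi_r(t):=\sqrt{t^2-r^2}$ if $t\geq r$ and $\phi_r(t):=0$ otherwise. Given a metric space $(S,\rho)$, the \emph{Lorentzian product} $S\times\R$ carries the product topology and the time separation $\tau((\alpha,s),(\beta,t))=\phi_{\rho(\alpha,\beta)}(t-s)$, and $(\alpha,s)\leq(\beta,t)$ means $t-s\geq\rho(\alpha,\beta)$.

\subsection{Curvature bounds}

A \emph{timelike triangle} consists of points $p_1\ll p_2\ll p_3$ and three maximisers joining them. It has a possibly degenerate \emph{comparison triangle} with the same side lengths in the Minkowski plane $\mathbb{L}^2$. Points on corresponding sides are matched by $\tau$-arclength.

\begin{definition}
$X$ has \emph{global non-negative timelike curvature} if $\tau(x,y)\leq\bar\tau(\bar x,\bar y)$ whenever $x,y$ lie on the sides of a timelike triangle and $\bar x,\bar y$ are the matching points of its comparison triangle.
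\end{definition}

Curvature enters only through the next lemma. We call a function on a subset of $\R$ \emph{convex} if it satisfies the usual inequality at every three points $s_1<s<s_2$ of that subset.

\begin{lemma}\label{lem:convex}
Let $\sigma$ be a segment and $q\in X$.
\begin{enumerate}[label=(\alph*)]
\item $\ell(\sigma(s),q)^2-s^2$ is convex on the set where $\ell(\sigma(s),q)>0$.
\item $\tau(\sigma(s),q)^2$ is convex on the whole domain of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $s_1<s<s_2$ in this set. In some order, $\sigma(s_1),\sigma(s_2),q$ are the vertices of a timelike triangle. As the side from $\sigma(s_1)$ to $\sigma(s_2)$ we choose the concatenation of two maximisers meeting at $\sigma(s)$. Let $\bar\sigma:[s_1,s_2]\to\mathbb{L}^2$ be the comparison side, with unit speed. The function
\[
t\mapsto-\langle\bar\sigma(t)-\bar q,\bar\sigma(t)-\bar q\rangle-t^2
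\]
is affine. It equals $\ell(\sigma(t),q)^2-t^2$ at $t=s_1,s_2$, and by the curvature bound it is at least as large at $t=s$.

(b) The function is continuous and non-increasing. It is convex on the initial interval where it is positive, by (a), and it vanishes afterwards. Hence it is convex.
\end{proof}

We close with the splitting theorem. In it, a \emph{complete timelike line} is an inextensible timelike curve that is maximising between any two of its points and has infinite length in both directions.

\begin{theorem}[{\cite[Theorem 1.4]{BORS}}]\label{thm:BORS}
If a Lorentzian length space satisfies (i) and (ii) of Theorem \ref{thm:main} and contains a complete timelike line, then the conclusion of Theorem \ref{thm:main} holds for it.
\end{theorem}

\section{Structure of the time separation at infinity}\label{sec:infinity}

In this section we show that \eqref{eq:complete} extends from vertical curves to every way of going to infinity.

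\begin{proposition}\label{prop:key}
For every $o\in X$, we have $\tau(o,q)\to\infty$ as $h(q)\to\infty$, and $\tau(q,o)\to\infty$ as $h(q)\to-\infty$.
\end{proposition}

\begin{proof}
By time duality it suffices to prove the first claim. After shifting $h$, we may assume that $o\in X^+:=\Sigma\times(0,\infty)$. Suppose that $\tau(o,q_n)$ is bounded for some $q_n=(p_n,t_n)$ with $1<t_n\to\infty$. Let $M_n>0$ be the maximum of $\tau(\cdot,q_n)$ on $\Sigma_0$, attained at $k_n$. A segment from $k_n$ to $q_n$ meets $\Sigma_1$ at some point $z_n$. Passing to a subsequence, we have $p_n\to p\in\Sigma$ and $z_n\to z\in\Sigma_1$.

For fixed $T$ and large $n$ we have $(p,T)\ll(p_n,T+1)\ll q_n$, and so $M_n\geq\tau((p,0),(p,T))$. Thus $M_n\to\infty$ by \eqref{eq:complete}. Define $u:X\to[0,\infty]$ and $U\subset X$ by
\[
u(x):=\limsup_{n\to\infty}\frac{\tau(x,q_n)^2}{M_n^2},\qquad U:=\operatorname{int}\{u\geq1\}.
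\]
Then $u(o)=0$. By \eqref{eq:mono}, we have $u\leq1$ on $X^+$ and $I^-(U)\subset U$. We claim that the open set $U\cap X^+$ is non-empty and closed in $X^+$.

The numbers $\tau(k_n,z_n)$ are bounded by compactness, so $\tau(z_n,q_n)/M_n=1-\tau(k_n,z_n)/M_n\to1$. If $x\ll z$, then $x\ll z_n$ for large $n$, whence $u(x)\geq1$. Therefore $U$ contains $I^-(z)$, which meets $X^+$.

Now let $y\in\overline U\cap X^+$, and pick $x\in X^+$ vertically below $y$. The neighbourhood $I^+(x)$ of $y$ meets $U$, so $x\in U$. Given $w\in I^+(x)$, take a segment $\sigma:[0,L]\to X$ from $x$ to $w$, and $\lambda\in(0,1)$ so small that $\sigma(\lambda L)\in U$. Lemma \ref{lem:convex}(b) gives
\[
1\leq u(\sigma(\lambda L))\leq(1-\lambda)u(x)+\lambda u(w)\leq1-\lambda+\lambda u(w).
\]
Hence $u\geq1$ on $I^+(x)$, and $y\in U$. This proves the claim.

Since $X$ is connected, so are $\Sigma$ and $X^+$. Thus $X^+\subset U$, which contradicts $u(o)=0$.
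\end{proof}

\begin{corollary}\label{cor:compact}
If $\{x_n\}$ lies in a compact set and $\ell(x_n,y_n)$ is bounded, then $\{y_n\}$ has a convergent subsequence.
\end{corollary}

\begin{proof}
Passing to a subsequence, we may assume that $x^-\ll x_n\ll x^+$ for two points $x^\pm$ on the vertical through an accumulation point of $\{x_n\}$. By \eqref{eq:mono}, both $\tau(x^+,y_n)$ and $\tau(y_n,x^-)$ are at most $\ell(x_n,y_n)$. So $h(y_n)$ is bounded by Proposition \ref{prop:key}, and $\Sigma$ is compact.
\end{proof}

\section{The low regularity version of BSC}\label{sec:main}

Corollary \ref{cor:compact} allows us to take limits of segments in their $\tau$-arclength parameter, so that no length is lost.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $p\in\Sigma$. Let $\sigma_n:[a_n,b_n]\to X$ be a segment from $(p,-n)$ to $(p,n)$, with the parameter shifted so that $\sigma_n(0)\in\Sigma_0$. The endpoints have no convergent subsequence, so Corollary \ref{cor:compact} forces $a_n\to-\infty$ and $b_n\to\infty$. Since $\ell(\sigma_n(0),\sigma_n(j))=|j|$, the same corollary and a diagonal argument give a subsequence along which $\sigma_n(j)$ converges to a point $y_j$ for every $j\in\mathbb{Z}$. By continuity,
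\[
\tau(y_i,y_j)=j-i\qquad\text{for all } i<j.
\]
Join each $y_j$ to $y_{j+1}$ by a maximiser. The resulting timelike curve $\gamma$ has length $j-i=\tau(y_i,y_j)$ between $y_i$ and $y_j$, so it is maximising between any two of its points. It has infinite length in both directions, and so it has no endpoint by (P1). Thus $\gamma$ is a complete timelike line, and Theorem \ref{thm:BORS} applies.
\end{proof}

\section{A direct construction of the splitting}\label{sec:direct}

The proof of Theorem \ref{thm:main} is complete. We now show that its last step can be carried out without Theorem \ref{thm:BORS}, which was the only place where (ii) was used. The outline, through a Busemann function and parallel lines, is the classical one \cite{BEMG,BBI,BORS}, and the first lemma is a form of the stacking principle of \cite{BORS}. The proofs are short because Lemma \ref{lem:convex} takes the place of angles, and Corollary \ref{cor:compact} makes every line visible from every point.

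\begin{lemma}\label{lem:flat}
Let $\alpha$ be a line and $x\in X$. There is a unique number $b=b_\alpha(x)$ such that
\begin{equation}\label{eq:between}
s+\tau(\alpha(s),x)\leq b\leq t-\tau(x,\alpha(t))\qquad\text{whenever }\alpha(s)\ll x\ll\alpha(t).
\end{equation}
Moreover, there is $r=r_\alpha(x)\geq0$ such that
\begin{equation}\label{eq:flat}
\tau(\alpha(s),x)=\phi_r(b-s),\qquad\tau(x,\alpha(s))=\phi_r(s-b)\qquad\text{for all }s\in\R.
\end{equation}
\end{lemma}

\begin{proof}
By (P1), $\alpha(t)$ leaves every compact set as $t\to\infty$, so $\ell(x,\alpha(t))\to\infty$ by Corollary \ref{cor:compact}. As $\tau(\alpha(t),x)$ is non-increasing, $x\ll\alpha(t)$ for large $t$. Hence $\{t:x\ll\alpha(t)\}=(s_+,\infty)$ and, dually, $\{s:\alpha(s)\ll x\}=(-\infty,s_-)$, for some real numbers $s_-\leq s_+$.

By the reverse triangle inequality, some $b$ satisfies \eqref{eq:between}. For any such $b$ we have $s_-\leq b\leq s_+$, and the function
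\[
g(s):=\ell(\alpha(s),x)^2-(s-b)^2,\qquad s\in\R\setminus[s_-,s_+],
\]
is non-positive. It is also convex by Lemma \ref{lem:convex}(a), and its domain is unbounded in both directions. So $g$ is a constant $-r^2$. Since $\ell(\alpha(s_\pm),x)=0$, continuity gives $s_\pm=b\pm r$. This proves both \eqref{eq:flat} and the uniqueness of $b$.
\end{proof}

Parametrise the curve $\gamma$ of Section \ref{sec:main} as a line, and put $b:=b_\gamma$. By \eqref{eq:flat}, we have $4n\,b(x)=\tau(\gamma(-n),x)^2-\tau(x,\gamma(n))^2$ on $I(\gamma(-n),\gamma(n))$. These open sets cover $X$, so $b$ is continuous. Also by \eqref{eq:flat},
\[
b(x)=\lim_{n\to\infty}\big(n-\tau(x,\gamma(n))\big)=\lim_{n\to\infty}\big(\tau(\gamma(-n),x)-n\big),
\]
and the reverse triangle inequality yields
\begin{equation}\label{eq:steep}
b(y)-b(x)\geq\tau(x,y)\qquad\text{for }x\ll y.
\end{equation}
Let $S$ be the set of lines $\alpha$ such that $b(\alpha(t))=t$ for all $t$.

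\begin{lemma}\label{lem:cover}
Every $x\in X$ lies on a line of $S$.
\end{lemma}

\begin{proof}
For large $n$, let $z_n$ be the point with $\tau(x,z_n)=1$ on a segment from $x$ to $\gamma(n)$. By Corollary \ref{cor:compact}, a subsequence converges to a point $x_1$, and $\tau(x,x_1)=1$. By \eqref{eq:between},
\[
b(z_n)\leq n-\tau(z_n,\gamma(n))=n-\tau(x,\gamma(n))+1\longrightarrow b(x)+1.
\]
Together with \eqref{eq:steep}, this gives $b(x_1)=b(x)+1$. Iterating this step and its time dual, we get points $x_j$, $j\in\mathbb{Z}$, with $x_0=x$, $\tau(x_j,x_{j+1})=1$ and $b(x_j)=b(x)+j$. Concatenate segments between them into a curve $\alpha$ with $\alpha(b(x)+j)=x_j$. For $s<t$,
\[
t-s\leq\tau(\alpha(s),\alpha(t))\leq b(\alpha(t))-b(\alpha(s)).
\]
So $b(\alpha(t))-t$ is non-decreasing. It vanishes on $b(x)+\mathbb{Z}$, hence everywhere. Both inequalities are then equalities, and $\alpha\in S$.
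\end{proof}

\begin{theorem}
The conclusion of Theorem \ref{thm:main} holds under (i) and (iii) alone.
\end{theorem}

\begin{proof}
\emph{The metric.} For $\alpha\in S$, \eqref{eq:steep} shows that $b(x)$ satisfies \eqref{eq:between}, so $b_\alpha=b$. Given $\alpha,\beta\in S$, we can compute $\tau(\alpha(s),\beta(t))$ by applying \eqref{eq:flat} to either line. Comparing the results, we get
\[
r_\beta(\alpha(s))=r_\alpha(\beta(t))\qquad\text{whenever }\alpha(s)\ll\beta(t).
\]
Any two points of $\alpha$ precede a common point of $\beta$, so $r_\beta$ takes a constant value $\rho(\alpha,\beta)$ on $\alpha$. The same identity shows that $\rho$ is symmetric, and \eqref{eq:flat} becomes
\begin{equation}\label{eq:product}
\tau(\alpha(s),\beta(t))=\phi_{\rho(\alpha,\beta)}(t-s).
\end{equation}
In particular, $\alpha(s)\ll\beta(t)$ if and only if $t-s>\rho(\alpha,\beta)$. Hence the transitivity of $\ll$ gives the triangle inequality for $\rho$, and $\rho(\alpha,\beta)=0$ if $\alpha(t)=\beta(t)$ for some $t$. Conversely, if $\rho(\alpha,\beta)=0$, then $\alpha(t-\epsilon)\ll\beta(t)\ll\alpha(t+\epsilon)$ for all $t$ and all $\epsilon>0$. Every chronological diamond containing $\alpha(t)$ then contains $\beta(t)$, so $\alpha=\beta$ by (P3). Thus $\rho$ is a metric, and distinct lines of $S$ are disjoint.

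\smallskip
\emph{The map.} By Lemma \ref{lem:cover} and \eqref{eq:product}, $f(\alpha,t):=\alpha(t)$ is a $\tau$-preserving bijection $S\times\R\to X$. It is a homeomorphism because chronological diamonds generate both topologies. It preserves $\leq$ because, in both spaces, $x\leq y$ is equivalent to $I^+(y)\subset I^+(x)$. This is immediate in the product. In $X$, one implication follows from \eqref{eq:mono}. For the other, pick $y^+$ vertically above $y$. The open vertical arc from $y$ to $y^+$ lies in the compact set $J(x,y^+)$, and hence so does $y$.

\smallskip
\emph{The geometry of $S$.} We identify $X$ with $S\times\R$. If $B\subset S$ is the closed ball of centre $\alpha$ and radius $R$, then $B\times\{0\}$ is a closed subset of $J((\alpha,-R),(\alpha,R))$. So $S$ is proper.

Given $\alpha,\beta\in S$ and $T>\rho(\alpha,\beta)$, take a segment from $(\alpha,0)$ to $(\beta,T)$, with length $L$ and midpoint $(\mu,t)$. The future timelike vectors $v=(\rho(\alpha,\mu),t)$ and $w=(\rho(\mu,\beta),T-t)$ of $\mathbb{L}^2$ have Lorentzian norm $L/2$, and
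\[
L=|v|+|w|\leq|v+w|\leq\sqrt{T^2-\rho(\alpha,\beta)^2}=L.
\]
Equality forces $v=w$ and $\rho(\alpha,\mu)=\rho(\mu,\beta)=\rho(\alpha,\beta)/2$. A complete metric space with midpoints is strictly intrinsic \cite[Theorem 2.4.16]{BBI}, so $S$ is.

Finally, let $c:[0,a]\to S$ be a unit speed shortest path and $\beta\in S$. Then $s\mapsto(c(s),\sqrt2\,s)$ is a segment, which lies in the past of $q=(\beta,T)$ for large $T$. By Lemma \ref{lem:convex}(a), the function $(T-\sqrt2\,s)^2-\rho(c(s),\beta)^2-s^2$ is convex. Equivalently, $\rho(c(s),\beta)^2-s^2$ is concave. The corresponding function in the Euclidean plane is affine, so this is the comparison inequality that defines Alexandrov curvature $\geq0$.
\end{proof}

\end{document}
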